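# Large antichains from lines: a short proof of the Marks–Rossegger–Slaman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marks, Rossegger and Slaman proved that every locally countable Borel quasi-order on $2^\omega$ has a closed antichain of positive $H^g$-measure whenever the gauge $g$ satisfies $g(t)/t\to\infty$ as $t\to0^+$. In particular, every countable Borel equivalence relation on $2^\omega$ is smooth on a closed set of Hausdorff dimension 1. We give a short proof from Fubini's theorem and the fact that two points determine at most one line.

## 1. Introduction

A *gauge* is a nondecreasing, right-continuous function $g:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Its Hausdorff measure is
$$H^g(A)=\lim_{\delta\to0^+}\ \inf\sum_i g(\operatorname{diam}U_i),$$
where the infimum is over countable covers of $A$ by nonempty open sets $U_i$ of diameter less than $\delta$. Two distinct points of $2^\omega$ are at distance $2^{-n}$, where $n\ge0$ is the first position at which they differ.

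A relation $R$ on a set $X$ is *locally countable* if $R(p)=\{q:q\mathrel Rp\}$ is countable for every $p\in X$. A set $K\subseteq X$ is *$R$-independent* if there are no distinct $p,q\in K$ with $q\mathrel Rp$.

**Theorem** (Marks–Rossegger–Slaman [3]). *Let $R$ be a locally countable Borel relation on $2^\omega$, and let $g$ be a gauge with $g(t)/t\to\infty$ as $t\to0^+$. Then there is a compact $R$-independent set $K\subseteq2^\omega$ with $H^g(K)>0$.*

If $R$ is a quasi-order, then $K$ is an antichain. This is [3, Theorem 3.5]. If $R$ is a countable Borel equivalence relation, then $R\restriction K$ is equality, and so is smooth. This is [3, Theorem 1.4]. Transitivity plays no role, so we have left it out of the statement. The conclusions of [3] about Hausdorff dimension and about $\mathbb R^d$ are deduced in Section 3.

**Previous proof.** The only earlier proof I know is that of [3]. It fixes a sparse set of levels. To each labelling $y:2^{<\omega}\to2$ it associates a tree, in which $y$ dictates the bits at those levels, and a measure $\mu_y$ on the branches. It then generates $R$ by Borel functions $f_i$, using Lusin–Novikov uniformization. The main step [3, Lemma 3.4] shows that, for comeagerly many $y$, no $f_i$ sends a $\mu_y$-positive set of branches to other branches. This is a Baire category argument, in which finite labellings are extended so as to halve the measure of a bad set repeatedly.

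**What is new.** The contribution of this note is the proof. We split the bits of a sequence into two coordinates, so that $2^\omega$ becomes a plane, and take $K$ to be a piece of a straight line. Two observations make this work.

1. Only countably many lines through a point $p$ contain another point of $R(p)$. By Fubini's theorem, some line is therefore independent after a null subset of it is removed.
2. If the second coordinate receives only a sparse set of the bits, then every set whose first projection has positive measure has positive $H^g$-measure.

The sparse set of positions and the accompanying covering estimate are adapted from [3, Lemma 3.3]. Using random affine maps to handle conditions on pairs is a familiar idea from universal hashing [1].

Besides Fubini's theorem and inner regularity, we use one classical fact, and only to know that Fubini's theorem applies. It is Lusin's theorem that analytic sets, in particular projections of Borel sets in products of Polish spaces, are measurable for the completion of any Borel probability measure [2, Theorem 21.10].

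## 2. The proof

Let $D$ be $2^\omega$ regarded as the power series ring $\mathbb F_2[[T]]$, and let $\lambda$ be the fair-coin measure on $D$. The ring operations are continuous, and $D$ has no zero divisors. Addition is bitwise modulo 2, so translations preserve $\lambda$.

**Lemma.** *Let $R$ be a locally countable Borel relation on the plane $D^2$. Then there are $a,b\in D$ and a compact set $C\subseteq D$ with $\lambda(C)>0$ such that $\{(u,au+b):u\in C\}$ is $R$-independent.*

*Proof.* Call a triple $(a,u,v)\in D^3$ *bad* if the line of slope $a$ through $(u,v)$ contains another point of $R(u,v)$, that is, if
$$v'-v=a(u'-u)\quad\text{for some }(u',v')\in R(u,v)\text{ with }u'\ne u.$$
The set of bad triples is the projection of a Borel set, so it is measurable. For fixed $(u,v)$, each of the countably many candidates $(u',v')$ determines at most one $a$, because $D$ has no zero divisors. By Fubini's theorem, the set of bad triples is $\lambda^3$-null.

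The map $(a,u,b)\mapsto(a,u,au+b)$ preserves $\lambda^3$, since for fixed $(a,u)$ it translates the last coordinate. So, by Fubini's theorem again, there are $a,b$ such that $(a,u,au+b)$ is bad only for a null set of $u$. Let $C$ be a compact set of positive measure disjoint from this null set. If $u\in C$ and $u'\neq u$, then $(u',au'+b)\notin R(u,au+b)$, since otherwise $(a,u,au+b)$ would be bad. ∎

*Proof of the Theorem.* Since $2^ng(2^{-n})\to\infty$, we can choose even natural numbers $s_1<s_2<\cdots$ such that
$$g(2^{-n})\ge2^{k-n}\quad\text{whenever }n>s_k. \tag{1}$$
For $x\in2^\omega$, let $v(x)$ list the bits of $x$ at positions $s_1,s_2,\dots$, and let $u(x)$ list the remaining bits in order. Both lists are infinite, and $x\mapsto(u(x),v(x))$ is a homeomorphism from $2^\omega$ onto $D^2$. Transfer $R$ to $D^2$ and take $a,b,C$ from the Lemma. Then
$$K=\{x\in2^\omega: u(x)\in C\text{ and }v(x)=a\,u(x)+b\}$$
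is compact and $R$-independent, and $u(K)=C$.

Let $U\subseteq 2^\omega$ be an open set of diameter $2^{-n}$ with $n>s_1$, and let $k$ be largest with $s_k<n$. The points of $U$ share their first $n$ bits, so the points of $u(U)$ share their first $n-k$ bits. By (1),
$$\lambda(u(U))\le2^{k-n}\le g(\operatorname{diam}U).$$
Hence every cover of $K$ by nonempty open sets $U_i$ of diameter less than $2^{-s_1}$ satisfies
$$\sum_ig(\operatorname{diam}U_i)\ \ge\ \sum_i\lambda(u(U_i))\ \ge\ \lambda(C).$$
Thus $H^g(K)\ge\lambda(C)>0$. ∎

## 3. Euclidean space and full dimension

For completeness, we deduce the remaining conclusions of [3]: the last sentence of Theorem 1.4, and Corollaries 3.6, 4.3 and 4.4. As in [3], we pass to $\mathbb R^d$ by binary expansions.

**Corollary 1.** *Let $R$ be a locally countable Borel relation on $\mathbb R^d$, and let $g$ be a gauge with $g(t)/t^d\to\infty$ as $t\to0^+$. Then there is a compact $R$-independent set $A\subseteq[0,1]^d$ with $H^g(A)>0$.*

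*Proof.* Define $\pi:2^\omega\to[0,1]^d$ by
$$\pi(x)_i=\sum_{j\ge0}x(dj+i)\,2^{-j-1}\qquad(0\le i<d).$$
This map is continuous and finite-to-one. Therefore the relation $\pi(x)\mathrel R\pi(y)$ on $2^\omega$ is Borel and locally countable. Apply the Theorem to it with the gauge $h(t)=g(t^{1/d})$, which satisfies $h(t)/t\to\infty$, and call the resulting set $K$. Then $A=\pi(K)$ is compact and $R$-independent.

Let $U\subseteq\mathbb R^d$ have diameter $r\in(0,1)$, and choose $n$ with $2^{-n}\le r<2^{1-n}$. The cylinders of length $dn$ map onto distinct closed dyadic cubes of side $2^{-n}$, and $U$ meets at most $3^d$ of these cubes. So $\pi^{-1}(U)$ is covered by at most $3^d$ cylinders of diameter $2^{-dn}\le r$, and
$$h(2^{-dn})=g(2^{-n})\le g(r).$$
Applying this to each member of a cover of $A$ gives $3^dH^g(A)\ge H^h(K)>0$. ∎

**Corollary 2.** *Every locally countable Borel relation on $2^\omega$ has a compact independent set of Hausdorff dimension $1$. Every locally countable Borel relation on $\mathbb R^d$ has a compact independent subset of $[0,1]^d$ of Hausdorff dimension $d$.*

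*Proof.* In the case of $2^\omega$, put $d=1$. Let $g(t)=t^d\ln(e/t)$ for $0<t\le1$, with $g(0)=0$ and $g(t)=1$ for $t>1$. This is a gauge, and $g(t)/t^d\to\infty$ as $t\to0^+$. The Theorem or Corollary 1 gives a compact independent set $A$ with $H^g(A)>0$.

For $0<s<d$ we have $t^s\ge g(t)$ for all small $t$, so $A$ has positive $s$-dimensional Hausdorff measure. Thus $\dim_H A\ge d$, and $d$ is the dimension of the ambient space. ∎

## 4. Comparison with the original proof

Both proofs choose a sparse set of positions, make a covering estimate and use inner regularity. The saving is in the main step, which produces independence.

In [3], the object to be chosen is a labelling of the whole binary tree, and the measure of the bad set is computed with a measure that changes with the labelling. To control this, the proof fixes a function $f_i$ and a cylinder separating $x$ from $f_i(x)$. It approximates the bad set using finite labellings, and uses the Baire property to decide which of two parts of the approximation is smaller. It then alters the labelling outside the cylinder to halve the measure, and iterates.

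Here the object to be chosen is a slope and an intercept, and the measure is always $\lambda$ or a power of it. Independence comes from the fact that the equation $v'-v=a(u'-u)$ has at most one solution $a$ when $u'\ne u$. No trees, varying measures, uniformizing functions, Baire category or iteration are needed. The Lemma does not involve the gauge, the metric or the sparse set, and the covering estimate uses nothing about $K$ except that $u(K)=C$.

## References

[1] J. L. Carter and M. N. Wegman, *Universal classes of hash functions*, J. Comput. System Sci. 18 (1979), 143–154.

[2] A. S. Kechris, *Classical Descriptive Set Theory*, Graduate Texts in Mathematics 156, Springer, 1995.

[3] A. Marks, D. Rossegger and T. Slaman, *Hausdorff dimension and countable Borel equivalence relations*, Proc. Amer. Math. Soc. (2025); arXiv:2410.22034. Statement numbers refer to the arXiv version.
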